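\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.3cm]{geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumptions}[theorem]{List of rate assumptions}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\calR}{\mathcal{R}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\br}[1]{\langle #1\rangle}
\newcommand{\ip}[2]{\langle #1\,|\,#2\rangle}
\newcommand{\Part}[1]{\medskip\noindent Part (#1):\ }

\title{A short proof of suppressed dispersion for a randomly kicked particle in a Dirac comb}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

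\begin{abstract}
A quantum particle in a Dirac comb that is kicked by a gas has a momentum described, in a semi-classical limit, by a Markov jump process. Clark showed that the time integral of this process grows like $t^{5/4}$ and, after rescaling, converges to a time-changed Brownian motion. We give a short proof of his theorem. An explicit approximate solution of the Poisson equation turns the integral into a martingale and also yields its quadratic variation, so the times of the Bragg reflections never have to be studied. The proof needs no moment condition on the initial law. It also corrects a factor of four in the constant of the original statement.
\end{abstract}

\section{Introduction}

A fast quantum particle crosses a periodic potential almost freely, unless its momentum lies in a narrow window around a value satisfying the Bragg condition. In such a window it can be turned around. For a Dirac comb the windows shrink only like the inverse of the momentum. A particle that is being heated by random kicks therefore keeps landing in them, and the resulting reversals slow its spreading.

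Clark~\cite{Clark} made this effect precise. From a Lindblad equation he derived a Markov process $K_t$ for the momentum, and his main result is a functional limit theorem for $t^{-5/4}\int_0^{st}K_r\,dr$. His proof follows the individual reflections. It compares $K$ with two idealized processes, shows that the waiting times between reflections are nearly exponential, and builds a martingale from them in an enlarged filtration. Separate arguments, based on an operator-valued submartingale, treat the modulus $|K_t|$ and the time spent at low momentum.

The present article replaces these steps by applying the generator of $K$ to two functions. One is the energy, and the other is an explicit modification of $k|k|$. Every estimate on the jumps concerns a single kick and holds at all momenta. No lemma from~\cite{Clark} is assumed.

Section~\ref{SecResults} defines the process, states the theorem and discusses earlier work. Section~\ref{SecOverview} lists the ingredients of the proof and deduces the theorem from them. Section~\ref{SecKick} estimates the Bloch functions and the effect of one kick. Section~\ref{SecPoisson} constructs the approximate solution of the Poisson equation, and Sect.~\ref{SecMart} proves the martingale estimates.

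\section{Results and discussion}\label{SecResults}

\subsection{The model and statement of the main result}

Fix $\alpha>0$, and let $H=P^2+\alpha\sum_{n\in\Z}\delta(x-2\pi n)$ with $P=-\ii\frac{d}{dx}$. Throughout, momenta are taken in $\R\setminus\frac12\Z$. The Bloch fiber $\calH_k$ consists of the locally square-integrable functions with $\phi(x+2\pi)=e^{2\pi\ii k}\phi(x)$, with inner product $\ip{\phi}{\psi}=\frac1{2\pi}\int_{-\pi}^{\pi}\overline{\phi}\psi\,dx$. The plane waves $e_p(x)=e^{\ii px}$, $p\in k+\Z$, form an orthonormal basis of $\calH_k$. The operator $H$ acts in $\calH_k$ as $-\frac{d^2}{dx^2}$ on the continuous functions that have two $L^2$ derivatives between the points of $2\pi\Z$ and satisfy $\phi'(0+)-\phi'(0-)=\alpha\phi(0)$.

The spectrum is classical~\cite[Sect.~III.2.3]{Solvable}. The space $\calH_k$ has an orthonormal basis $\psi_p$, $p\in k+\Z$, with $H\psi_p=E(p)\psi_p$. Here $E(k)=q^2$, where $q$ is the root of the Kronig--Penney relation
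\begin{equation}\label{KP}
\cos(2\pi k)=\cos(2\pi q)+\frac{\alpha}{2q}\sin(2\pi q)
\end{equation}
that lies strictly between the same two consecutive points of $\frac12\Z$ as $|k|$. This labeling is the extended-zone scheme. We define the operator $P_Q$ by $P_Q\psi_p=p\psi_p$.

Let $j\geq0$ be an even function, the rate density of the kicks, and put $\calR=\int j(v)\,dv$ and $\sigma=\int j(v)v^2\,dv$. The hypotheses on $j$ are those of~\cite{Clark}.

\begin{assumptions}\label{Rates}
For some $a,\mu>0$:
\begin{enumerate}
\item $\int j(v)e^{a|v|}\,dv<\mu$;
\item $\sum_{n\in\Z}j(\theta+\frac n2)<\mu$ for every $\theta$;
\item $j\geq\mu^{-1}$ on $[-1,1]$.
\end{enumerate}
\end{assumptions}

The momentum process $K_t$ jumps at the times $t_i$ of a Poisson clock of rate $\calR$. At these times it receives independent kicks $v_i$ with density $j/\calR$. A kick $v$ sends the momentum $k$ to a random point $K'$ with law
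\begin{equation}\label{Jump}
\PP_{k,v}[K'=p]=\big|\ip{\psi_p}{e^{\ii vx}\psi_k}\big|^2,\qquad p\in k+v+\Z .
\end{equation}
These probabilities are the numbers $|\kappa_v(k,p-k-v)|^2$ of~\cite{Clark}, so $K$ is the process with the master equation given there. Almost surely it never visits $\frac12\Z$. Its generator is
\[
\calL u(k)=\int j(v)\,\EE_{k,v}\big[u(K')-u(k)\big]\,dv .
\]
Put $Y_t=\int_0^tK_r\,dr$ and
\[
\nu=\tfrac14\calR\alpha .
\]

\begin{theorem}[Main result]\label{Main}
Let $j$ satisfy List~\ref{Rates}, and let $K_0$ have any law on $\R\setminus\frac12\Z$. As $t\to\infty$,
\[
\Big((\sigma t)^{-\frac12}|K_{st}|,\ \sigma^{-\frac34}\nu^{\frac12}t^{-\frac54}Y_{st}\Big)_{s\in[0,1]}
\Longrightarrow
\Big(|\mathbf B_s|,\ \int_0^s|\mathbf B_r|^{\frac32}\,d\mathbf B'_r\Big)_{s\in[0,1]}
\]
in law for the Skorokhod metric, where $\mathbf B$ and $\mathbf B'$ are independent standard Brownian motions.
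\end{theorem}

This is~\cite[Thm.~2.3]{Clark}, without the assumption that $K_0$ has a density with a finite second moment, and with the value of $\nu$ corrected.

\subsection{Further discussion and background}

\subsubsection{The constant $\nu$}

The statement in~\cite{Clark} has $\nu=\calR\alpha$. With that value, Thm.~\ref{Main} shows that the second coordinate converges to twice the stated limit. The discrepancy comes from a slip in the reflection probability~\cite[(2.15)]{Clark}. That expression equals $2$ at the center of a window, whereas the quantity $2\mathbf r_+\mathbf r_-$ with which it is identified in~\cite[Sect.~6.2]{Clark} is at most $\frac12$. The definitions of $\mathbf r_\pm$ give exactly one quarter of the printed expression. Clark's later article~\cite{Ballistic} uses a reflection probability of $\alpha/(4|k|)$ per kick, which agrees with our $\nu$.

\subsubsection{Heuristics for the proof}

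A kick at a large momentum $k$ causes a reflection with average probability $\alpha/(4|k|)$, so the sign of $K$ flips at rate $\nu/|k|$. This suggests that $\calL(k|k|)\approx-2\nu k$. If a function $f\approx k|k|$ really satisfies $\calL f\approx-2\nu k$, then $2\nu Y$ is close to the martingale associated with $f(K)$. By It\^o's formula, the quadratic variation of that martingale grows at the rate $-2f\calL f\approx4\nu|k|^3$, which is the rate in the theorem.

The function $k|k|$ needs two repairs. Inside a window, $\psi_k$ is a mixture of a right-moving and a left-moving wave, and the sign of $k$ is often reversed again at the next kick. We therefore replace that sign by the expected sign of $P$ in the state $\psi_k$. Also, the chance of a reflection depends on $k$ modulo $\frac12$. A corrector of size $O(|k|)$ averages out this dependence.

\subsubsection{Related limit theorems}

Several ideas below come from~\cite{Clark}: the linear growth of the mean energy, the approximation of a Bloch function by two plane waves, the reduction of $K$ modulo $\frac12$ to a random walk on a circle, and the use of two martingales with negligible covariation. The article~\cite{Ballistic} treats shorter times, over which the speed is nearly constant, and obtains a Gaussian limit for the quantum position. Clark and Maes~\cite{ClarkMaes} study a classical analog. We know of no proof of Thm.~\ref{Main} other than Clark's.

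The probabilistic devices are standard. Martingale approximation through a Poisson equation goes back to Gordin and Lif\v sic~\cite{Gordin}; see also Kipnis and Varadhan~\cite{KV}, and Hairer and Pavliotis~\cite{HP} for a classical particle in a periodic potential. The corrector is a perturbed test function in the sense of Papanicolaou, Stroock and Varadhan~\cite{PSV}. Obtaining a Bessel limit from the first two moments of the jumps is an idea of Lamperti~\cite{Lamperti}. The contribution here is the choice of $f$ and the single-kick computation that verifies it.

\section{Overview for the proof of Theorem~\ref{Main}}\label{SecOverview}

We state the three results on which the theorem rests and then prove it. We write $\br{k}=1+|k|$, and $\Theta(k)\in[-\frac14,\frac14)$ for the residue of $k$ modulo $\frac12$. The constants in $\lesssim$ and $O(\cdot)$ depend only on $\alpha$ and $j$ unless we say otherwise. Errors are measured by the function
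\[
\Lambda(k)=\br{k}^{\frac14}\,|\Theta(k)|^{-\frac78}\geq1 .
\]

\begin{proposition}[Generator estimates]\label{Gen}
There is a function $f$ such that the following hold for all $k$.
\begin{enumerate}
\item $\calL E=\sigma$, and $\int j(v)\,\EE_{k,v}\big[(E(K')-E(k)-2vk)^2\big]\,dv\lesssim\br{k}\Lambda(k)$.
\item $|f(k)|+|\calL f(k)|\lesssim\br{k}^2$, and $\big|f(k)-k|k|\big|\lesssim\br{k}\Lambda(k)$.
\item $\int j(v)|v|\,\EE_{k,v}\big[|f(K')-f(k)|\big]\,dv\lesssim\br{k}\Lambda(k)$.
\item $|\calL f(k)+2\nu k|\lesssim\Lambda(k)$.
\end{enumerate}
\end{proposition}

Suppose now that $K_0=k_0$ is deterministic, and define
\[
N_u=E(K_u)-E(k_0)-\sigma u,\qquad M_u=f(K_u)-f(k_0)-\int_0^u\calL f(K_r)\,dr .
\]
For $T,m>0$ and $t\geq1$, let $\tau=\min\big(Tt,\ \inf\{u:E(K_u)\geq mt\}\big)$.

\begin{lemma}[Martingale estimates]\label{Mart}
Stopped at $\tau$, the processes $N$ and $M$ are square-integrable martingales. With constants that may also depend on $k_0,T,m$:
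\begin{enumerate}
\item $\EE\sup_{u\leq\tau}|N_u-N_{u-}|^2\lesssim t^{13/8}$ and $\EE\sup_{u\leq\tau}|M_u-M_{u-}|^2\lesssim t^2$;
\item $\EE\sup_{u\leq\tau}|M_u-2\nu Y_u|\lesssim t^{9/8}$;
\item $\EE\sup_{u\leq\tau}\big|[N,N]_u-4\sigma\int_0^uE(K_r)\,dr\big|\lesssim t^{29/16}$;
\item $\EE\sup_{u\leq\tau}\big|[M,M]_u-4\nu\int_0^uE(K_r)^{3/2}\,dr\big|\lesssim t^{9/4}$;
\item $\EE\sup_{u\leq\tau}\big|[M,N]_u\big|\lesssim t^{17/8}$.
\end{enumerate}
\end{lemma}

The third ingredient is the standard diffusion approximation~\cite[Ch.~7, Thm.~4.1]{EK}. We need the case of a constant drift, with the quadratic covariation as the matrix-valued process.

\begin{theorem}[Ethier--Kurtz]\label{EKthm}
Let $c\in\R^2$, and let $A$ be a continuous map from $\R^2$ to the nonnegative definite $2\times2$ matrices. Assume that the martingale problem for $c\cdot\nabla+\frac12\sum_{i,l} A_{il}\partial_i\partial_l$ is well posed. Let $\xi^t$ be c\`adl\`ag processes in $\R^2$ whose deterministic initial values tend to $0$ as $t\to\infty$. For $T,r>0$, put
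\[
\tau'=\min\big(T,\ \inf\{s:|\xi^t_s|\geq r\text{ or }|\xi^t_{s-}|\geq r\}\big).
\]
Suppose that, for all $T$ and $r$, the process $\xi^t_s-cs$ stopped at $\tau'$ is a square-integrable martingale, and that as $t\to\infty$
\[
\EE\sup_{s\leq\tau'}|\xi^t_s-\xi^t_{s-}|^2\to0,\qquad
\sup_{s\leq\tau'}\Big|[\xi^{t,i},\xi^{t,l}]_s-\int_0^sA_{il}(\xi^t_u)\,du\Big|\to0\ \text{ in probability}.
\]
Then $\xi^t$ converges in law, in the Skorokhod topology, to the solution of the martingale problem started at $0$.
\end{theorem}

\begin{proof}[Proof of Thm.~\ref{Main}]
By conditioning and dominated convergence, we may take $K_0=k_0$ to be deterministic. Set
\[
\xi^t_s=\Big(\frac{E(K_{st})}{\sigma t},\ \frac{M_{st}}{2\nu^{1/2}\sigma^{3/4}t^{5/4}}\Big),\qquad c=(1,0),\qquad A(z,y)=\operatorname{diag}\big(4|z|,\,|z|^{\frac32}\big).
\]
The martingale problem corresponds to the system
\[
dZ=ds+2|Z|^{\frac12}\,d\mathbf W,\qquad dX=|Z|^{\frac34}\,d\mathbf B',
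\]
where $\mathbf W$ and $\mathbf B'$ are independent Brownian motions. The coefficients are continuous and grow at most linearly, so weak solutions exist. The first equation has a constant drift and a $\frac12$-H\"older diffusion coefficient, so it has pathwise uniqueness by the Yamada--Watanabe theorem~\cite[Ch.~5, Prop.~2.13]{KS}. The second equation then determines $X$. Hence the martingale problem is well posed. Taking $\mathbf W=\int\operatorname{sgn}(\mathbf B)\,d\mathbf B$ shows that the solution from $0$ is $\big(\mathbf B_s^2,\int_0^s|\mathbf B_r|^{3/2}d\mathbf B'_r\big)$.

With $m=\sigma r$ we have $t\tau'\leq\tau$. Parts (1), (3), (4) and (5) of Lem.~\ref{Mart} then give the hypotheses of Thm.~\ref{EKthm}, since
\[
t^{13/8},\,t^{29/16}=o(t^2),\qquad t^2,\,t^{9/4}=o(t^{5/2}),\qquad t^{17/8}=o(t\cdot t^{5/4}).
\]
Thus $\xi^t$ converges to the solution above. The limit is continuous, so the convergence also holds on $[0,1]$.

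Take square roots in the first coordinate. The function $E(k)^{1/2}-|k|$ is bounded (Lem.~\ref{Bloch} below), so we may replace $E(K_{st})^{1/2}$ by $|K_{st}|$. For $T=1$, optional stopping for $N$ gives
\[
\PP[\tau<t]\leq\frac{\EE[E(K_\tau)]}{mt}\leq\frac{E(k_0)+\sigma t}{mt},
\]
which is small for large $m$, uniformly in $t\geq1$. Part (2) of Lem.~\ref{Mart} therefore implies that $t^{-5/4}\sup_{u\leq t}|M_u-2\nu Y_u|\to0$ in probability. Replacing $M$ by $2\nu Y$ in the second coordinate proves the theorem.
\end{proof}

\section{Bloch functions and a single kick}\label{SecKick}

Put $g=\frac{\alpha}{2\pi}$, and let $S$ be the sign function. The reflection of $k$ is
\[
k^*=2\Theta(k)-k\in k+\Z .
\]
It satisfies $\Theta(k^*)=\Theta(k)$ and $k^{**}=k$. Moreover $|k+k^*|=2|\Theta(k)|\leq\frac12$, while $|k+p|\geq\frac12$ for every other $p\in k+\Z$. Closeness to a window is measured by
\[
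\ell(k)=\min\big(\br{k},\,|\Theta(k)|^{-1}\big)\geq1,\qquad\rho(k)=\frac{\ell(k)}{\br{k}}\leq1 .
\]
Write $U(k,p)=\ip{e_p}{\psi_k}$ for $p\in k+\Z$. On each fiber this is a unitary matrix.

\begin{lemma}\label{Bloch}
The phases of the $\psi_k$ can be chosen so that $U$ is real and the following hold.
\begin{enumerate}
\item $0<E(k)-k^2\leq2g$.
\item $\sum_{p\neq k,k^*}\big(U(k,p)^2+U(p,k)^2\big)\lesssim\br{k}^{-2}$.
\item $\|\psi_k-e_k\|\lesssim\rho(k)$ and $\|(P-k)\psi_k\|\lesssim\ell(k)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1): Let $n=\lfloor2|k|\rfloor$. The numbers $x=2\pi|k|-n\pi$ and $y=2\pi q-n\pi$ lie in $(0,\pi)$, and~\eqref{KP} reads $\cos x-\cos y=\frac{\alpha}{2q}\sin y>0$. Hence $y>x$. Since the sine is concave on $[0,\pi]$, we have $\cos x-\cos y\geq\frac12(y-x)\sin y$. Thus $0<q-|k|\leq g/q$, and we multiply by $q+|k|\leq2q$.

\Part{2}Pairing the eigenvalue equation with $e_p$ gives
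\begin{equation}\label{Eigen}
(E(k)-p^2)\,U(k,p)=g\,\psi_k(0),\qquad p\in k+\Z .
\end{equation}
No factor $E(k)-p^2$ vanishes, because $\cos2\pi q\neq\cos2\pi k$. Therefore $\psi_k(0)\neq0$, and we choose the phase so that $\psi_k(0)>0$. Then $U$ is real and $U(k,k)>0$. Taking $p=k$ shows that the right side of~\eqref{Eigen} is at most $2g$. With Part (1), this gives
\begin{equation}\label{Decay}
|k^2-p^2|\,|U(k,p)|\leq4g .
\end{equation}
The same bound holds for $U(p,k)$. The larger of $|p-k|$ and $|p+k|$ is at least $|k|$, so
\[
\sum_{p\neq k,k^*}(k^2-p^2)^{-2}\leq k^{-2}\sum_{p\neq k,k^*}\big((p-k)^{-2}+(p+k)^{-2}\big)\lesssim k^{-2}.
\]
This proves the claim for $|k|\geq1$, and for $|k|<1$ it is trivial.

\Part{3}The first bound is trivial for $|k|<1$. For $|k|\geq1$ we have
\[
|k^2-k^{*2}|=4|\Theta(k)|\,|k-\Theta(k)|\geq|\Theta(k)|\br{k},
\]
so $|U(k,k^*)|\lesssim\rho(k)$. With Part (2), we get $\|\psi_k-e_k\|^2\leq2\sum_{p\neq k}U(k,p)^2\lesssim\rho(k)^2$.

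Next, $\|(P-k)\psi_k\|^2=\sum_p(p-k)^2U(k,p)^2$. By~\eqref{Decay}, each term is at most $16g^2(p+k)^{-2}$. The terms with $p\neq k^*$ thus have a bounded sum, and the term $p=k^*$ is $O(\Theta(k)^{-2})$. That term is also $O(\br{k}^2)$.
\end{proof}

The expected direction of motion in the state $\psi_k$ is
\[
h(k)=\ip{\psi_k}{S(P)\psi_k}=\sum_pU(k,p)^2S(p)\in[-1,1].
\]
We will use the function $F(k)=k^2h(k)$ and the self-adjoint operator $D=S(P)-h(P_Q)$, whose norm is at most $2$. Part (3) of Lem.~\ref{Bloch} gives
\begin{equation}\label{hS}
|h(k)-S(k)|\lesssim\rho(k)^2,\qquad\big|F(k)-k|k|\big|\lesssim\ell(k)^2\leq\br{k}\ell(k).
\end{equation}
The profile of a window is described by
\begin{equation}\label{Profile}
b(y,\theta)=\frac{g^2\,y|y|}{g^2+4y^2\theta^2},\qquad\text{for which}\qquad
|\partial_yb(y,\theta)|\leq\frac{2g^2|y|}{g^2+4y^2\theta^2}\lesssim\min\big(|y|,|\theta|^{-1}\big).
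\end{equation}

\begin{lemma}\label{Window}
We have $\|De_k\|\lesssim\rho(k)$ and $k^2\ip{e_k}{De_k}=b(k,\Theta(k))+O(\ell(k))$.
\end{lemma}

\begin{proof}
The first bound follows from~\eqref{hS}, Part (3) of Lem.~\ref{Bloch}, and the identity
\[
De_k=(S(k)-h(k))\psi_k+(S(k)-h(P_Q))(e_k-\psi_k).
\]

For the second, we may assume that $|k|$ is large, so that $S(k^*)=-S(k)$. Let $w=U(k,k)^2$ and $w_*=U(k,k^*)^2$. The matrix with entries $U(p,p')^2$ is doubly stochastic. By Part (2) of Lem.~\ref{Bloch} at $k$ and $k^*$, the following therefore hold up to errors $O(k^{-2})$:
\[
w+w_*=1,\qquad U(k^*,k)^2=w_*,\qquad U(k^*,k^*)^2=w,\qquad h(k)=-h(k^*)=S(k)(w-w_*).
\]
Consequently
\begin{equation}\label{Diag}
\ip{e_k}{De_k}=S(k)-\sum_pU(p,k)^2h(p)=4S(k)\,ww_*+O(k^{-2}).
\end{equation}

Put $\gamma=E(k)-k^2$ and $\gamma_*=E(k)-k^{*2}$. By~\eqref{Eigen}, $w_*/w=\gamma^2/\gamma_*^2$, so
\begin{equation}\label{Ratio}
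\frac{(w+w_*)^2}{4ww_*}=1+\frac{(\gamma_*-\gamma)^2}{4}\Big(\frac1\gamma+\frac1{\gamma_*}\Big)^2,
\qquad\gamma_*-\gamma=4\Theta(k)\big(k-\Theta(k)\big).
\end{equation}
Since $|k|+|k^*|$ is an integer, \eqref{KP} can be written as
\[
\cot\pi(q-|k|)+\cot\pi(q-|k^*|)=\frac{2\sin2\pi q}{\cos2\pi k-\cos2\pi q}=\frac{4q}{\alpha}.
\]
For $p=k$ and $p=k^*$ we have $\big|q-|p|\big|\leq\frac34$, and hence
\[
\pi\cot\pi(q-|p|)=\frac1{q-|p|}+O(1)=\frac{2q}{q^2-p^2}+O(1).
\]
It follows that $\gamma^{-1}+\gamma_*^{-1}=g^{-1}+O(|k|^{-1})$. Now~\eqref{Ratio} gives
\[
4ww_*=\big(1+O(|k|^{-1})\big)\frac{g^2}{g^2+4k^2\Theta(k)^2}.
\]
Insert this in~\eqref{Diag}, multiply by $k^2$, and use $|b(k,\Theta(k))|\lesssim|k|\ell(k)$.
\end{proof}

The next lemma contains everything that we need to know about the law~\eqref{Jump}.

\begin{lemma}\label{Kick}
Let $k,k+v\notin\frac12\Z$, and put $\omega(k,v)=\br{v}^2\ell(k)\ell(k+v)$.
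\begin{enumerate}
\item $\EE_{k,v}[E(K')]=E(k)+2v\ip{\psi_k}{P\psi_k}+v^2$, and $\EE_{k,v}\big[(E(K')-E(k)-2vk-v^2)^2\big]\lesssim v^2\ell(k)^2$.
\item $\EE_{k,v}\big[|K'-k|\big]\lesssim\omega(k,v)$, and $\EE_{k,v}\big[|F(K')-F(k)|\big]\lesssim\br{k}\,\omega(k,v)$.
\item $\EE_{k,v}[F(K')]=F(k)+2vk\,h(k)-b(k,\Theta(k+v))+O(\omega(k,v))$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\phi=e^{\ii vx}\psi_k=\sum_pU(k,p)e_{p+v}$. By~\eqref{Jump}, $\EE_{k,v}[u(K')]=\ip{\phi}{u(P_Q)\phi}$.

\Part{1}Multiplication by $e^{\ii vx}$ preserves the jump condition at $0$. So $\phi$ is in the domain of $H=E(P_Q)$, and $H\phi=e^{\ii vx}(E(k)+2vP+v^2)\psi_k$. This gives the mean. It also shows that the second expectation equals $4v^2\|(P-k)\psi_k\|^2$, which is bounded in Lem.~\ref{Bloch}. Since $E(p)-p^2$ is bounded, we obtain as well
\begin{equation}\label{Square}
\EE_{k,v}\big[|K'^2-(k+v)^2|\big]\lesssim1+|v|\ell(k),\qquad\EE_{k,v}[K'^2]\lesssim(\br{k}+|v|)^2 .
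\end{equation}

\Part{2}Both $\phi$ and $\psi_{k+v}$ are close to $e_{k+v}$ by Lem.~\ref{Bloch}, so
\[
\PP_{k,v}[K'\neq k+v]\leq\|\phi-\psi_{k+v}\|^2\lesssim\big(\rho(k)+\rho(k+v)\big)^2 .
\]
The Cauchy--Schwarz inequality and~\eqref{Square} give
\[
\EE_{k,v}\big[|K'-k-v|\big]\lesssim(\br{k}+|v|)\big(\rho(k)+\rho(k+v)\big)\lesssim\br{v}\big(\ell(k)+\ell(k+v)\big),
\]
which proves the first bound. For the second, $|h|\leq1$ implies
\[
\EE_{k,v}\big[|F(K')-F(k)|\big]\leq\EE_{k,v}\big[|K'^2-(k+v)^2|\big]+2(k+v)^2\,\PP_{k,v}[K'\neq k+v]+|F(k+v)-F(k)| .
\]
The three terms are $O(\br{k}\omega)$ by~\eqref{Square}, the probability bound above, and~\eqref{hS}, respectively. Here we use $\br{k+v}\leq\br{k}\br{v}$ and $\rho^2\leq\rho$.

\Part{3}If $|v|\geq\frac12|k|-1$, then every term in the claimed formula is $O(\br{v}^2)$. So assume that $|v|<\frac12|k|-1$. Then $k+v$ and $k^*+v$ have the signs of $k$ and $k^*$, their moduli are comparable to $|k|$, and they have the same residue $\Theta$. By Part (2) of Lem.~\ref{Bloch}, the components of $\phi$ other than those along $e_{k+v}$ and $e_{k^*+v}$ have total norm $O(|k|^{-1})$. These facts and Lem.~\ref{Window} give
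\[
\ip{\phi}{S(P)\phi}=h(k)+O(k^{-2}),\qquad\|D\phi\|+\|De_{k+v}\|\lesssim\rho(k+v).
\]
Since $\|\phi-e_{k+v}\|\lesssim\rho(k)$, we have
\[
\ip{\phi}{D\phi}-\ip{e_{k+v}}{De_{k+v}}=\ip{\phi-e_{k+v}}{D\phi}+\ip{De_{k+v}}{\phi-e_{k+v}}=O\big(\rho(k)\rho(k+v)\big).
\]
As $h(P_Q)=S(P)-D$ and $k^{-2}\lesssim\rho(k)\rho(k+v)$, it follows that
\[
\EE_{k,v}[h(K')]=h(k)-\ip{e_{k+v}}{De_{k+v}}+O\big(\rho(k)\rho(k+v)\big).
\]
Multiply by $(k+v)^2$, and apply~\eqref{Square} on the left and Lem.~\ref{Window} on the right:
\[
\EE_{k,v}[F(K')]=(k+v)^2h(k)-b(k+v,\Theta(k+v))+O(\omega).
\]
By~\eqref{Profile}, changing the first argument of $b$ from $k+v$ to $k$ costs $O(|v|\ell(k+v))$. Expanding $(k+v)^2$ completes the proof.
\end{proof}

\section{An approximate solution of the Poisson equation}\label{SecPoisson}

Let $\T=\R/\frac12\Z$, identified with $[-\frac14,\frac14)$ and equipped with the uniform probability measure $2\,d\theta$. The kicks act on functions on $\T$ through
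\[
\Pi u(\theta)=\calR^{-1}\int j(v)\,u(\theta+v)\,dv .
\]
By (2) and (3) of List~\ref{Rates}, the kernel of $\Pi$ is bounded above and below by positive constants. The upper bound gives $\sup|\Pi u|\lesssim\|u\|_{L^1}$. The lower bound is Doeblin's condition, so $\Pi$ is a strict contraction of the mean-zero functions in $L^1(\T)$.

The mean of $b(y,\cdot)$ over $\T$ is
\begin{equation}\label{Mean}
\beta(y)=2\int_{-1/4}^{1/4}b(y,\theta)\,d\theta=2gy\arctan\frac{|y|}{2g}=\frac{\alpha}{2}\,y+O(1).
\end{equation}
Define the corrector by
\[
\chi(y,\cdot)=\sum_{n\geq1}\Pi^n\big(b(y,\cdot)-\beta(y)\big).
\]
The series converges uniformly on $\T$, and it defines a bounded linear map from $b(y,\cdot)\in L^1(\T)$ to $\chi(y,\cdot)$ in the supremum norm. By~\eqref{Profile}, $\int_\R|\partial_yb(y,\theta)|\,d\theta\leq\pi g$. Therefore
\begin{equation}\label{Corrector}
(\Pi-1)\chi(y,\cdot)=\beta(y)-\Pi b(y,\cdot),\qquad|\chi(y,\theta)-\chi(y',\theta)|\lesssim|y-y'|,\qquad\chi(0,\theta)=0 .
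\end{equation}
The function in Prop.~\ref{Gen} is
\[
f=F-G,\qquad\text{where}\quad G(k)=\chi(k,\Theta(k)).
\]

\begin{proof}[Proof of Prop.~\ref{Gen}]
We first integrate the error $\omega$. From $\ell(k)\leq\br{k}^{1/8}|\Theta(k)|^{-7/8}$ we get $\ell\leq\Lambda$ and $\omega(k,v)\leq\br{v}^3\Lambda(k)|\Theta(k+v)|^{-7/8}$. H\"older's inequality, with (1) and (2) of List~\ref{Rates}, gives
\begin{equation}\label{Holder}
\int j(v)\br{v}\,\omega(k,v)\,dv\leq\Lambda(k)\Big(\int j(v)\br{v}^{60}dv\Big)^{\frac1{15}}\Big(\mu\int_{-1/4}^{1/4}|\theta|^{-\frac{15}{16}}d\theta\Big)^{\frac{14}{15}}\lesssim\Lambda(k).
\end{equation}

\Part{1}Integrate Part (1) of Lem.~\ref{Kick} against $j$. The term that is linear in $v$ drops out because $j$ is even, so $\calL E=\sigma$. The second integral is $O(\ell(k)^2)$, and $\ell(k)^2\leq\br{k}\Lambda(k)$.

\Part{2}By~\eqref{Corrector}, $|G(k)|\lesssim|k|$. The bounds follow from this, \eqref{hS} and~\eqref{Square}.

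\Part{3}By~\eqref{Square}, $\EE_{k,v}[|G(K')-G(k)|]\lesssim\br{k}+|v|\lesssim\br{k}\omega(k,v)$. Part (2) of Lem.~\ref{Kick} gives the same bound for $F$. Now apply~\eqref{Holder}.

\Part{4}Write $\theta=\Theta(k)$. Integrating Part (3) of Lem.~\ref{Kick}, we again lose the term linear in $v$, and
\[
\calL F(k)=-\calR\,\big(\Pi b(k,\cdot)\big)(\theta)+O(\Lambda(k)).
\]
Since $\Theta(K')=\Theta(k+v)$, the Lipschitz bound in~\eqref{Corrector} and Part (2) of Lem.~\ref{Kick} give $\EE_{k,v}[G(K')]=\chi(k,\Theta(k+v))+O(\omega(k,v))$. Hence
\[
\calL G(k)=\calR\,\big((\Pi-1)\chi(k,\cdot)\big)(\theta)+O(\Lambda(k))=\calR\beta(k)-\calR\,\big(\Pi b(k,\cdot)\big)(\theta)+O(\Lambda(k)).
\]
Subtracting and using~\eqref{Mean}, we obtain $\calL f(k)=-\frac12\calR\alpha k+O(\Lambda(k))=-2\nu k+O(\Lambda(k))$.
\end{proof}

\section{The martingale estimates}\label{SecMart}

\begin{proof}[Proof of Lem.~\ref{Mart}]
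Constants may now depend on $k_0,T,m$. For $u<\tau$ we have $K_u^2\leq E(K_u)<mt$, so $\br{K_u}\lesssim t^{1/2}$.

The residue $\Theta(K_u)$ equals $\Theta(k_0+\sum_{t_i\leq u}v_i)$. Given that at least one kick has occurred, it has a density bounded by $\mu/\calR$. Thus $\EE\big[|\Theta(K_u)|^{-7/8}\big]$ is bounded in $u$, and
\begin{equation}\label{Occupation}
\EE\int_0^\tau\Lambda(K_u)\,du\lesssim t^{9/8}.
\end{equation}

We estimate sums over jumps by the compensation formula, valid for $\Phi\geq0$:
\[
\EE\sum_{t_i\leq\tau}\Phi(K_{t_i-},v_i,K_{t_i})=\EE\int_0^\tau\!\!\int j(v)\,\EE_{K_u,v}\big[\Phi(K_u,v,K')\big]\,dv\,du .
\]
Write the jump of $N$ at $t_i$ as $\zeta_i+\epsilon_i$, where $\zeta_i=2v_iK_{t_i-}$. Let $\Delta_i=f(K_{t_i})-f(K_{t_i-})$ be the jump of $M$. Parts (1) and (3) of Prop.~\ref{Gen}, together with~\eqref{Occupation}, give the following bounds for sums over $t_i\leq\tau$:
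\begin{equation}\label{Sums}
\EE\sum\zeta_i^2\lesssim t^2,\qquad\EE\sum\zeta_i^4\lesssim t^3,\qquad\EE\sum\epsilon_i^2\lesssim t^{13/8},\qquad\EE\sum|\zeta_i\Delta_i|\lesssim t^{17/8}.
\end{equation}

\Part{1}By~\eqref{Sums},
\[
\EE\max_{t_i\leq\tau}(\zeta_i+\epsilon_i)^2\leq2\Big(\EE\sum\zeta_i^4\Big)^{\frac12}+2\,\EE\sum\epsilon_i^2\lesssim t^{13/8}.
\]
This also controls the jump at time $\tau$, so $\EE\sup_{u\leq\tau}E(K_u)^2\lesssim t^2$. Since $|f|\lesssim1+E$, we get
\begin{equation}\label{Supf}
\EE\sup_{u\leq\tau}f(K_u)^2\lesssim t^2 ,
\end{equation}
which bounds the jumps of $M$. The stopped processes $N$ and $M$ are compensated sums of integrable jumps, so they are martingales. They are square-integrable by the last two bounds and because $|\calL f(K_u)|\lesssim t$ for $u<\tau$.

\Part{2}We have
\[
M_u-2\nu Y_u=f(K_u)-f(k_0)-\int_0^u\big(\calL f(K_r)+2\nu K_r\big)\,dr .
\]
Apply~\eqref{Supf}, Part (4) of Prop.~\ref{Gen}, and~\eqref{Occupation}.

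\Part{3}By~\eqref{Sums} and Cauchy--Schwarz, replacing $[N,N]_u=\sum_{t_i\leq u}(\zeta_i+\epsilon_i)^2$ by $\sum_{t_i\leq u}\zeta_i^2$ costs $O(t^{1+13/16})$ in the expected supremum. The process $\sum_{t_i\leq u}\zeta_i^2-4\sigma\int_0^uK_r^2\,dr$, stopped at $\tau$, is a martingale whose second moment is at most $\EE\sum\zeta_i^4$. By Doob's inequality its expected supremum is $O(t^{3/2})$. Finally, replacing $K_r^2$ by $E(K_r)$ costs $O(t)$.

\Part{4}Let $I_u=\int_0^uf(K_{r-})\,dM_r$. The integrand is $O(t)$ up to time $\tau$, so the stopped process $I$ is a square-integrable martingale. Expanding $f(K_u)^2$ along the jumps gives
\[
[M,M]_u=f(K_u)^2-f(k_0)^2-2I_u-2\int_0^u(f\,\calL f)(K_r)\,dr .
\]
By Parts (2) and (4) of Prop.~\ref{Gen}, and since $E(k)^{3/2}=|k|^3+O(\br{k})$,
\[
-2f(k)\,\calL f(k)=4\nu E(k)^{3/2}+O\big(\br{k}^2\Lambda(k)\big).
\]
With~\eqref{Occupation} and~\eqref{Supf}, this yields
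\[
\EE\sup_{u\leq\tau}\Big|[M,M]_u+2I_u-4\nu\int_0^uE(K_r)^{3/2}\,dr\Big|\lesssim t^{17/8}.
\]
As $\EE I_\tau=0$, it follows first that $\EE[M,M]_\tau\lesssim t^{5/2}$. Doob's inequality then gives
\[
\EE\sup_{u\leq\tau}I_u^2\lesssim t^2\,\EE[M,M]_\tau\lesssim t^{9/2},
\]
so the term $2I_u$ contributes $O(t^{9/4})$.

\Part{5}By Cauchy--Schwarz, \eqref{Sums}, and the bound on $\EE[M,M]_\tau$,
\[
\EE\sup_{u\leq\tau}\big|[M,N]_u\big|\leq\EE\sum|\zeta_i\Delta_i|+\big(\EE[M,M]_\tau\big)^{\frac12}\Big(\EE\sum\epsilon_i^2\Big)^{\frac12}\lesssim t^{17/8}+t^{33/16}\lesssim t^{17/8}.\qedhere
\]
\end{proof}

\end{document}
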